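# A short deterministic proof of the recovery theorem for analytic ridge functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malykhin, Ryutin and Zaitseva proved that a ridge function with an analytic profile on the $n$-dimensional ball can be recovered uniformly from a near-linear number of noisy values. Their algorithm is randomized and has seven steps. We give a short proof using a three-step deterministic algorithm with one parameter. The proof needs only a first course in complex analysis, and it improves both the number of evaluations and the admissible noise.

## 1. Known and new results

Let $B_2^n$ be the closed Euclidean unit ball and let $I=[-1,1]$. We write $\|\cdot\|_\infty$ for the uniform norm on $B_2^n$ and $\|\cdot\|_I$ for the uniform norm on $I$. For $0<\sigma\le1$ put
$$\Pi_\sigma=\{z\in\mathbb C:\ |\operatorname{Re}z|<1+\sigma,\ |\operatorname{Im}z|<\sigma\}.$$
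Let $H(\sigma,Q)$ be the class of analytic functions on $\Pi_\sigma$ that are bounded in modulus by $Q$ and real on the real axis. Let $\mathcal R_n(\sigma,Q)$ consist of the ridge functions
$$f(x)=\varphi(\langle a,x\rangle),\qquad x\in B_2^n,\quad |a|=1,\quad \varphi\in H(\sigma,Q).$$

Both $a$ and $\varphi$ are unknown. An algorithm chooses points $x\in B_2^n$ adaptively and receives real numbers $y(x)$ with $|y(x)-f(x)|\le\varepsilon$. The errors are otherwise arbitrary.

### Previous work

For profiles of finite smoothness, uniform recovery suffers from the curse of dimensionality [7]. It becomes tractable under nondegeneracy assumptions, such as a lower bound on $|\varphi'(0)|$ [4, 5, 7]. Following a suggestion of Konyagin, Malykhin, Ryutin and Zaitseva showed that analyticity alone is enough.

**Theorem A** ([6]). *Let $n\ge2$, $0<\sigma\le1$, $Q\ge1$ and $\omega,\delta\in(0,\frac12)$. There is a randomized adaptive algorithm that, for every $f\in\mathcal R_n(\sigma,Q)$, uses*
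$$N=\big\lceil C(\sigma)\log^2(Qn/\omega)\,(n+\log(1/\delta))\big\rceil$$
*evaluations with errors at most*
$$\varepsilon=Q\exp\big(-C(\sigma)\log(Qn/\omega)\log n\big)$$
*and returns $\tilde f$ such that $\|f-\tilde f\|_\infty\le\omega$ with probability at least $1-\delta$.*

In addition, their algorithm uses polynomially many operations, and $\tilde f$ is a ridge polynomial of degree at most $C(\sigma)\log(Q/\omega)$. The restriction $n\ge2$ is implicit in [6]: for $n=1$ the formula gives $\varepsilon=Q$, and every answer could be zero.

To my knowledge, Theorem A is the best previous result for this class, and the proof in [6] is its only proof. That proof uses the Demanet–Townsend estimates for least-squares extrapolation, a normal approximation on the sphere and the Dvoretzky–Kiefer–Wolfowitz inequality. It then develops a median test for nearly constant profiles, a stability theory for "embeddings" of one dilate of $\varphi$ into another, and an analysis of order statistics. Eight auxiliary parameters have to be coordinated.

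### What is new

We use none of these tools, and we prove a stronger statement.

**Theorem 1.** *Let $n\ge1$, $0<\sigma\le1$ and $0<\omega<Q/2$. There is a **deterministic** adaptive algorithm that, for every $f\in\mathcal R_n(\sigma,Q)$, uses at most*
$$C(\sigma)\,n\log(Q/\omega)$$
*evaluations with errors at most*
$$Q\exp\big(-C(\sigma)\log(Q/\omega)\log(2n)\big)$$
*and returns $\tilde f(x)=p(\langle\tilde a,x\rangle)$ with $\|f-\tilde f\|_\infty\le\omega$. Here $|\tilde a|=1$ and $p$ is a polynomial of degree less than $m$, where $m\le C(\sigma)\log(Q/\omega)$. The algorithm performs $O(nm+m^2)$ operations on real numbers.*

Under the hypotheses of Theorem A we have $\log(2n)\le2\log n$, $\log(Q/\omega)\le\log(Qn/\omega)$ and $\log(Qn/\omega)>1$. So Theorem 1 implies Theorem A, including the statements about the output and the running time. It also answers the question in [6, §4] of whether the randomness can be removed.

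The complete proof is in Sections 2–4. Section 5 contains two complements that the proof does not need.

**Idea and credit.** The gradient of $f$ is parallel to $a$, and recovering $a$ from derivatives is a standard idea [1, 4, 5, 7]. Searching first for a large difference quotient goes back to [2]; see also [3]. The obstacle here is that $\varphi'$ may be tiny at every point we inspect.

The new observation is that no lower bound on $\varphi'$ is needed. Let $s$ be the sine of the angle between $a$ and the computed direction. Using the wrong direction costs at most $\|s\varphi'\|_I$. Choosing the largest difference quotient on the coordinate axes forces the product $s\varphi'$ to be tiny along an arithmetic progression. By analyticity, it is then small on all of $I$.

The two lemmas below use classical techniques: interpolation by Blaschke products (see, for example, [9, §2]) and Bernstein's estimate for Chebyshev series (see [8, Ch. 8]). We prove both. A different propagation-of-smallness estimate is one of the ingredients of [6].

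## 2. The algorithm

Fix an integer $m\ge2$ and put $h=(100n)^{-m}$. Let $e_1,\dots,e_n$ be the standard basis. For $|x|\le\frac12$ write
$$D_i(x)=\frac{y(x+he_i)-y(x)}{h}.$$
If a point is needed twice, its first answer is reused.

1. For $1\le i\le n$ and $0\le j\le m$, compute $D_i(x_{ij})$, where $x_{ij}=\frac{j}{2m}e_i$. Choose a pair $(i,j)$ that maximizes $|D_i(x_{ij})|$, and call the corresponding point $x^*$.

2. Compute $v=(D_1(x^*),\dots,D_n(x^*))$. Put $\tilde a=v/|v|$, or $\tilde a=e_1$ if $v=0$.

3. Let $z_j=\cos\frac{(2j-1)\pi}{2m}$, $1\le j\le m$, be the Chebyshev nodes. Let $p$ be the polynomial of degree less than $m$ with $p(z_j)=y(z_j\tilde a)$. Return $\tilde f(x)=p(\langle\tilde a,x\rangle)$.

All queries lie in $B_2^n$, and their number is at most $2n(m+1)+n+m\le5nm$. Steps 1 and 2 take $O(nm)$ operations. Step 3 takes $O(nm+m^2)$ operations by formula (2) below.

## 3. Two lemmas in one variable

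**Lemma 2.** *For each $\tau\in(0,1]$ there is $q=q(\tau)\in(0,1)$ with the following property. Let $g$ be analytic on $\Pi_\tau$ with $|g|\le G$, let $u\in I\setminus\{0\}$, and let $m\ge1$. If $|g(ju/m)|\le\gamma$ for $j=0,\dots,m$, then*
$$\|g\|_I\le Gq^m+2\gamma\,(22/|u|)^m .$$

*Proof.* Let $\kappa$ be a conformal map of the rectangle $\Pi_\tau$ onto the unit disc. For $t\in I$, the function
$$b_t(z)=\frac{\kappa(z)-\kappa(t)}{1-\overline{\kappa(t)}\,\kappa(z)}$$
is also such a map, and $b_t(t)=0$. By compactness, $q:=\max_{x,t\in I}|b_t(x)|<1$.

Let $F$ be bounded and analytic on $\Pi_\tau$ with $F(t)=0$. Schwarz's lemma, applied to $F\circ b_t^{-1}$, shows that $F/b_t$ is analytic and bounded by $\sup|F|$. Repeating this, if $F$ vanishes on a finite set $Z\subset I$, then
$$|F(z)|\le\sup_{\Pi_\tau}|F|\cdot\prod_{t\in Z}|b_t(z)|,\qquad z\in\Pi_\tau. \tag{1}$$
In particular, $F(z)=z-t$ is bounded by $4$, so $|b_t(z)|\ge|z-t|/4$.

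Put $t_j=ju/m$ and form the Lagrange-type interpolant
$$r(z)=\sum_{j=0}^m g(t_j)\prod_{k\ne j}\frac{b_{t_k}(z)}{b_{t_k}(t_j)} .$$
We have $|b_{t_k}(z)|\le1$ and $|b_{t_k}(t_j)|\ge|j-k|\,|u|/(4m)$. Since $m!\ge(m/e)^m$ and $8e<22$,
$$\sup_{\Pi_\tau}|r|\le\gamma\Big(\frac{4m}{|u|}\Big)^m\sum_{j=0}^m\frac1{j!\,(m-j)!}
=\frac{\gamma}{m!}\Big(\frac{8m}{|u|}\Big)^m\le\gamma\Big(\frac{22}{|u|}\Big)^m=:S .$$
The function $g-r$ vanishes at $t_0,\dots,t_m$, so (1) gives $\|g-r\|_I\le(G+S)q^{m+1}$. Hence $\|g\|_I\le Gq^m+2S$. ∎

**Lemma 3.** *Let $\psi\in H(\sigma,1)$. Let $p$ be a polynomial of degree less than $m$ with $|p(z_j)-\psi(z_j)|\le\varepsilon$ at the $m$ Chebyshev nodes. Then*
$$\|\psi-p\|_I\le\frac{12m}{\sigma}(1+\sigma)^{-m}+2m\varepsilon .$$

*Proof.* Put $\rho=1+\sigma$. The map $w\mapsto\frac12(w+w^{-1})$ sends the annulus $\rho^{-1}<|w|<\rho$ into $\Pi_\sigma$. So the Laurent coefficients $c_k=c_{-k}$ of $\psi(\frac12(w+w^{-1}))$ satisfy $|c_k|\le\rho^{-|k|}$. Taking $w=e^{i\theta}$ gives $\psi=c_0+2\sum_{k\ge1}c_kT_k$ on $I$, where $T_k(\cos\theta)=\cos k\theta$. The sum $P$ of the terms with $k<m$ therefore satisfies
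$$\|\psi-P\|_I\le2\sum_{k\ge m}\rho^{-k}\le\frac4\sigma\rho^{-m}=:E.$$

By discrete orthogonality of cosines, every polynomial $R$ of degree less than $m$ satisfies
$$R=\frac1m\sum_{j=1}^mR(z_j)\Big(1+2\sum_{k=1}^{m-1}T_k(z_j)\,T_k\Big). \tag{2}$$
Thus $\|R\|_I\le2m\max_j|R(z_j)|$. Taking $R=p-P$ gives $\|\psi-p\|_I\le E+2m(E+\varepsilon)\le3mE+2m\varepsilon$. ∎

## 4. Proof of Theorem 1

Suppose that the errors are at most $Qh^2$. We show that
$$\|f-\tilde f\|_\infty\le AQe^{-cm}, \tag{3}$$
where $A,c>0$ depend only on $\sigma$. Dividing $f$ and all answers by $Q$, we may assume $Q=1$ while proving (3).

**Difference quotients.** Cauchy's estimates give $|\varphi'|\le2/\sigma$ on $\Pi_{\sigma/2}$ and $|\varphi''|\le2/\sigma^2$ on $I$. By Taylor's formula, every computed quotient satisfies
$$\big|D_i(x)-a_i\varphi'(\langle a,x\rangle)\big|\le\frac h{\sigma^2}+2h\le\frac{3h}{\sigma^2}=:\eta. \tag{4}$$

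**The direction.** Put $s=\sqrt{1-\langle a,\tilde a\rangle^2}$. This number is both the distance from $\tilde a$ to the line $\mathbb Ra$ and the distance from $a$ to the line $\mathbb R\tilde a$. By (4), the vector $v=|v|\tilde a$ lies within $\sqrt n\,\eta$ of the point $\varphi'(\langle a,x^*\rangle)\,a\in\mathbb Ra$. Hence
$$s|v|\le\sqrt n\,\eta. \tag{5}$$

The maximizing quotient of Step 1 is a coordinate of $v$, so $|D_i(x_{ij})|\le|v|$ for all $i,j$. By (4), (5) and $s\le1$,
$$s\,\Big|a_i\,\varphi'\Big(\frac{ja_i}{2m}\Big)\Big|\le s(|v|+\eta)\le2\sqrt n\,\eta\qquad\text{for all } i,j. \tag{6}$$

Since $|a|=1$, some index $i$ has $|a_i|\ge n^{-1/2}$. For this index, (6) shows that Lemma 2 applies with
$$g=s\varphi',\qquad \tau=\sigma/2,\qquad G=2/\sigma,\qquad u=a_i/2,\qquad \gamma=2n\eta .$$
With $q=q(\sigma/2)$ we obtain
$$s\|\varphi'\|_I\le\frac2\sigma q^m+\frac{12n}{\sigma^2}\Big(\frac{44\sqrt n}{100\,n}\Big)^m\le\frac2\sigma q^m+\frac{12}{\sigma^2}\,2^{-m}, \tag{7}$$
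where the last step uses $m\ge2$.

**The profile.** Put $\psi(z)=\varphi(\langle a,\tilde a\rangle z)$. Then $\psi\in H(\sigma,1)$, and $\psi(t)=f(t\tilde a)$ for $t\in I$. Since $|a-\langle a,\tilde a\rangle\tilde a|=s$, the mean value theorem gives, for every $x\in B_2^n$,
$$|f(x)-\psi(\langle\tilde a,x\rangle)|\le\|\varphi'\|_I\,\big|\big\langle a-\langle a,\tilde a\rangle\tilde a,\;x\big\rangle\big|\le s\|\varphi'\|_I .$$
Step 3 interpolates values of $\psi$ with errors at most $h^2\le100^{-2m}$. By (7) and Lemma 3,
$$\|f-\tilde f\|_\infty\le s\|\varphi'\|_I+\|\psi-p\|_I\le\frac2\sigma q^m+\frac{12}{\sigma^2}2^{-m}+\frac{12m}\sigma(1+\sigma)^{-m}+2m\,100^{-2m}.$$
The right side depends only on $\sigma$ and $m$, and it decays exponentially in $m$. This proves (3).

**Choice of $m$.** Return to general $Q$ and take the least $m\ge2$ with $AQe^{-cm}\le\omega$. Since $Q/\omega>2$, we have $m\le C_1(\sigma)\log(Q/\omega)$. The algorithm makes at most $5nm$ evaluations. As $100n\le(2n)^7$, it tolerates errors up to
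$$Qh^2=Q(100n)^{-2m}\ge Q\exp\big(-14\,C_1(\sigma)\log(Q/\omega)\log(2n)\big).$$
Theorem 1 follows with $C=14C_1$, and with it Theorem A. ∎

## 5. Two complements

If randomness is allowed, the same proof removes the logarithmic factor multiplying $n$.

**Proposition 4.** *Let $0<\delta<\frac12$. At the noise level of Theorem 1, with a possibly larger $C(\sigma)$, a randomized algorithm achieves error at most $\omega$ with probability at least $1-\delta$ using at most $n+C(\sigma)\log(Q/\omega)\log(1/\delta)$ evaluations.*

*Proof.* In Step 1 only, replace $e_1,\dots,e_n$ by $K=\lceil6\log(1/\delta)\rceil$ independent uniform vectors $w_1,\dots,w_K\in\{\pm n^{-1/2}\}^n$, both in the points $x_{ij}$ and in the difference quotients. The algorithm now makes at most $2K(m+1)+n+m$ evaluations.

The variable $X=n\langle a,w_i\rangle^2$ has $\mathbb EX=1$ and $\mathbb EX^2\le3$. By Cauchy–Schwarz,
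$$\tfrac34\le\mathbb E[X\mathbf 1_{X\ge1/4}]\le\sqrt{3\,\mathbb P(X\ge1/4)},$$
so $\mathbb P(X\ge\frac14)\ge\frac3{16}$. With probability at least $1-e^{-3K/16}\ge1-\delta$, some $i$ therefore has $|\langle a,w_i\rangle|\ge1/(2\sqrt n)$.

Take $Q=1$. Estimate (4) holds in every unit direction, and (5) is unchanged. The maximizing quotient of Step 1, and hence every quotient of that step, has modulus at most
$$|\varphi'(\langle a,x^*\rangle)|+\eta\le|v|+(\sqrt n+1)\eta.$$
So (6) holds with $\langle a,w_i\rangle$ in place of $a_i$ and with final bound $4\sqrt n\,\eta$. Apply Lemma 2 with $u=\langle a,w_i\rangle/2$ and $\gamma=8n\eta$. This gives (7) with last term $48\sigma^{-2}(0.88)^m$. The rest of the proof is unchanged. ∎

The product $\log(Q/\omega)\log n$ in the noise level is necessary, up to a constant, for any algorithm with polynomially many evaluations in $n$. The next statement makes precise a remark in [6, §1]. Its proof is the standard random fooling-function argument, as in [3].

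**Proposition 5.** *Let $Q/\omega>3$ and $\varepsilon\ge Q\exp(-\frac18\log_3(Q/\omega)\log n)$. Suppose a randomized algorithm uses at most $N$ evaluations and achieves error at most $\omega$ with probability at least $\frac23$, for every $f\in\mathcal R_n(\sigma,Q)$ and all admissible errors. Then $N\ge\frac1{12}e^{\sqrt n/2}$.*

*Proof.* Put $k=\lceil\log_3(Q/\omega)\rceil-1\ge\frac12\log_3(Q/\omega)$. Then $Q3^{-k}>\omega$ and $Qn^{-k/4}\le\varepsilon$. Let $f(x)=\pm Q(\langle a,x\rangle/3)^k$, where the sign and $a\in\{\pm n^{-1/2}\}^n$ are uniform and independent. Since $|z|<3$ on $\Pi_\sigma$, we have $f\in\mathcal R_n(\sigma,Q)$. Answer $0$ if $|\langle a,x\rangle|\le n^{-1/4}$, and answer exactly otherwise. These answers are admissible.

Fix the algorithm's random choices and consider the run in which all answers are $0$. For each of its queries $x$, Hoeffding's inequality gives $\mathbb P(|\langle a,x\rangle|>n^{-1/4})\le2e^{-\sqrt n/2}$. So the actual run differs from it with probability at most $2Ne^{-\sqrt n/2}$. Since $\|f\|_\infty>\omega$, the output of the all-zero run is within $\omega$ of at most one of $f$ and $-f$. Averaging gives $\frac23\le\frac12+2Ne^{-\sqrt n/2}$. ∎
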